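# The stable states of the noisy transformer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ordered phase of the noisy mean-field transformer on the sphere. In every dimension and for all parameter values, we prove that a stable stationary state is either uniform or a single axially symmetric cluster, and that generic solutions converge to such a state. Throughout the regime where the first phase transition is continuous, and also for all large attention parameters, we prove that the nonuniform minimizer is unique up to rotation and nondegenerate. In these regimes there is exactly one phase transition. We also prove a conjecture of Mun and Rosenzweig for bounded interactions on the circle, and their predicted expansion of the critical coupling.

## 1. Introduction

Let $d\ge2$, let $\mathbb S=\mathbb S^{d-1}$ carry the uniform probability measure $\sigma$, and put
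$$K\phi(x)=\int f(x\cdot y)\phi(y)\,d\sigma(y),\qquad f(t)=e^{\beta t}/\beta .$$
For $\beta,\kappa>0$, the noisy transformer is the McKean–Vlasov equation
$$\partial_\tau\rho=\Delta\rho-\kappa\nabla\cdot(\rho\nabla K\rho). \tag{1}$$
It is the gradient flow of $F(\rho)=\int\rho\log\rho-\frac\kappa2\langle\rho,K\rho\rangle$. Its stationary states are the probability densities
$$\rho=e^{u}/Z,\qquad u=\kappa K\rho .$$
Global minimizers of $F$ exist and are stationary. The Hessian at a stationary state is
$$Q(\phi)=\int\frac{\phi^2}{\rho}-\kappa\langle\phi,K\phi\rangle,\qquad \int\phi=0 .$$

We use the following terms.

- The *index* of $\rho$ is the largest dimension of a subspace on which $Q$ is negative definite.
- A state is *stable* if $Q\ge0$. Every local minimizer is stable.
- A stable state is *nondegenerate* if $Q$ vanishes only on its infinitesimal rotations.
- A *cluster* is a nonconstant stationary state that is a nondecreasing function of $x\cdot\omega$ for some $\omega\in\mathbb S$.

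On spherical harmonics of degree $j$, the operator $K$ has eigenvalue
$$a_j=\beta^{-1}\Gamma(d/2)(2/\beta)^{d/2-1}I_{j+d/2-1}(\beta).$$
So the uniform state is stable exactly when $\kappa\le\kappa^*:=1/a_1$. It minimizes $F$ exactly when $\kappa\le\kappa_c$, for some $\kappa_c\le\kappa^*$, and it is the only minimizer when $\kappa<\kappa_c$. Let $\beta_*$ be the solution of $a_2/a_1=1/d$; this ratio increases with $\beta$.

### Previous results

Shalova and Schlichting [SS], and Balasubramanian, Banerjee and Rigollet [BBR] on the circle, describe the branches bifurcating from the uniform state, near their bifurcation points. Mun and Rosenzweig [MR1, MR2] prove in every dimension that the transition at $\kappa_c$ is continuous, with $\kappa_c=\kappa^*$, if $\beta\le\beta_*$, and is discontinuous otherwise. For $d=2$ see also [BBR]. Mun and Rosenzweig also show that the uniform state is the only stationary state when $\kappa\le\kappa_c/2$.

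These results say when the uniform state is lost. They do not say whether states with several clusters can be stable, whether the ordered state is unique, or whether further transitions occur. Rearrangement [BT] gives symmetry of global minimizers only. The ordered phase is understood for certain kernels of finite rank, such as $f(t)=t$ [FL] and $f(t)=t^2$ [GWZ]. In [MR1], going beyond perturbations of a single-mode kernel is called a difficult problem, and [MR2] leaves open the structure of minimizers at a discontinuous transition.

Without noise, almost every finite configuration collapses to one point; see [R, Section 4] for this theorem and its history. Theorems 1 and 4 below are its mean-field counterpart with noise.

### New results

**Theorem 1.** *For all $d\ge2$ and $\beta,\kappa>0$, every stationary state of index at most $d-2$ is uniform or a cluster. In particular, so is every stable state. The same holds for any strictly increasing $f\in C^1[-1,1]$ for which $K$ is positive semidefinite on functions of mean zero.*

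**Theorem 2.** *There are constants $\beta_1,\kappa_1$, depending only on $d$, with the following property. Let $\kappa>\kappa^*$ and assume one of:*

- *(a) $\beta\le\beta_*$;*
- *(b) $\beta\ge\beta_1$;*
- *(c) $\kappa\ge\kappa_1$;*
- *(d) $d=2$ and $\kappa\ge 2\kappa^*I_2(\beta)/I_1(\beta)$, which holds in particular if $\kappa\ge2\kappa^*$.*

*Then there is exactly one stable state up to rotation. It is a nondegenerate cluster and minimizes $F$.*

*If $\beta\le\beta_*$ and $\kappa\le\kappa^*$, the uniform state is the only stable state.*

**Theorem 3.** *Let $\beta\le\beta_*$ or $\beta\ge\beta_1$. For all $\kappa>\kappa_c$, the minimizer of $F$ is unique up to rotation, nondegenerate, and real-analytic in $\kappa$. Thus $\kappa_c$ is the only phase transition. If $\beta\ge\beta_1$, the minimizers at $\kappa_c$ are the uniform state and the rotations of one cluster. As $\beta\to\infty$,*
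$$\kappa_c=\beta e^{-\beta}\Big[(d-1)\log\frac{(d-1)\beta\log\beta}{2\pi}+2\log|\mathbb S|+o(1)\Big]. \tag{2}$$

Here $|\mathbb S|$ is the surface area. Formula (2) was derived formally in [MR2]. On the circle, Theorems 2 and 3 supply, in their ranges, the uniqueness hypothesis in Banerjee's theorem on uniform-in-time propagation of chaos [B].

Let $X$ be the space of positive continuous probability densities, with the uniform topology.

**Theorem 4.** *For all $d,\beta,\kappa$, every solution of (1) starting in $X$ converges smoothly to a stationary state. For a residual set of initial data the limit is stable, hence uniform or a cluster. In the cases of Theorem 2, an open dense set of initial data converges to a global minimizer, exponentially fast if $\kappa\neq\kappa^*$.*

**Theorem 5.** *Let $W\in L^1(\mathbb S^1)$ be real and even. Suppose $\kappa j\widehat W(j)\le1$ for all $j\ge1$, with at least one strict inequality. Then $\rho\equiv1$ is the only solution of $\rho=e^{\kappa W*\rho}/Z$ with $\log\rho$ bounded.*

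If $W$ is bounded, then $\log\rho$ is bounded and some inequality is strict automatically. So Theorem 5 proves the conjecture following Theorem 1.1 of [MR1] for all bounded interactions; their periodic version follows by rescaling the angle. For the transformer with $d=2$ and $\beta\le\beta_*$, it extends uniqueness of the stationary state to the sharp range $\kappa\le\kappa_c$.

**What is not proved.** For $\beta>\beta_*$ and $\kappa\le\kappa^*$, we do not prove that the stable cluster is unique. For $\beta_*<\beta<\beta_1$, uniqueness of the minimizer remains open on a bounded range of $\kappa$. The constants $\beta_1,\kappa_1$ are not explicit.

## 2. Proof of Theorem 1

We adapt a reflection argument of Pacella and Weth [PW] for semilinear elliptic equations.

For $e\in\mathbb S$, let $R_e$ be the reflection in $e^\perp$ and let $H_e=\{x\cdot e>0\}$. On $R_e$-odd functions, $K$ acts as an integral operator on $H_e$ with kernel $f(x\cdot y)-f(x\cdot R_ey)>0$. For a positive, continuous, $R_e$-even function $V$, put
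$$\mu_e(V)=\max_{\phi\text{ odd}}\frac{\kappa\langle\phi,K\phi\rangle}{\int\phi^2/V}.$$
This is the top eigenvalue of $g\mapsto\kappa K(Vg)$ on odd functions. By the Perron–Frobenius–Jentzsch theorem it is simple, with an eigenfunction that is positive on $H_e$. In particular, $\mu_e(V')<\mu_e(V)$ if $V'\le V$ and $V'\not\equiv V$.

Let $\rho$ have index at most $d-2$. Put $V_e=\frac12(\rho+\rho\circ R_e)$, and let $g_e$ be the corresponding eigenfunction, positive on $H_e$, with $\int V_eg_e^2=1$. By simplicity, $e\mapsto g_e$ is continuous. Also $g_{-e}=-g_e$.

*Step 1: choosing $e$.* There is a closed subspace of $L^2$ of codimension at most $d-1$, consisting of functions of mean zero, on which $Q\ge0$. By the Borsuk–Ulam theorem it contains $\rho g_e$ for some $e$.

Write $\rho g_e=V_eg_e+\eta$, where $\eta=\frac12(\rho-\rho\circ R_e)g_e$. The first term is odd, and $\eta$ is even with mean zero. Since $\int\rho g_e^2=\int V_eg_e^2=1$,
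$$0\le Q(\rho g_e)=1-\mu_e(V_e)-\kappa\langle\eta,K\eta\rangle .$$
Hence $\mu_e(V_e)\le1$.

*Step 2: reflection symmetry.* Let $w=u-u\circ R_e$. Then $\rho-\rho\circ R_e=\Lambda w$, where $\Lambda$ is the logarithmic mean of $\rho$ and $\rho\circ R_e$. Thus $w=\kappa K(\Lambda w)$. We have $\Lambda\le V_e$, with strict inequality where $w\ne0$. If $w\not\equiv0$, then $1\le\mu_e(\Lambda)<\mu_e(V_e)\le1$, which is absurd. So $w=0$ and $V_e=\rho$.

*Step 3: axial symmetry.* For $a\perp e$, consider the rotation field $D_a=(x\cdot e)\partial_a-(x\cdot a)\partial_e$. The function $D_au$ is odd and satisfies $D_au=\kappa K(\rho D_au)$. Since $\mu_e(\rho)\le1$ is simple, $D_au=\ell(a)g_e$ for a linear form $\ell$ on $e^\perp$.

If $\ell=0$, then $u$ is constant, because the $D_a$ generate $\mathfrak{so}(d)$. Otherwise $\ell(a)=c\,a\cdot\omega$ with $c>0$ and a unit vector $\omega\perp e$. The flows of the $D_a$ with $a\perp\omega$, together with $R_e$, generate the orthogonal group of $\omega^\perp$. So $u=U(x\cdot\omega)$. Finally, $(x\cdot e)U'=D_\omega u=cg_e>0$ on $H_e$. Hence $\rho$ is a cluster. ∎

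## 3. The structure of clusters

From now on we fix the axis $\omega$, write $t=x\cdot\omega$, and put $\alpha=(d-1)/2$.

Let $P_j(t)$ be the zonal harmonic of degree $j$ with $P_j(1)=1$. Then $|P_j|\le1$. Put $N_j=1/\int P_j^2\,d\sigma$ and $\lambda_j=j(j+d-2)$. A tilde denotes the same object in dimension $d+2$. We use these classical identities, for $j\ge1$:
$$N_j=\tfrac{2j+d-2}{j+d-2}\tbinom{j+d-2}{j},\qquad (2j+d-2)\,tP_j=jP_{j-1}+(j+d-2)P_{j+1}, \tag{3}$$
$$(2j+d-2)(1-t^2)P_j'=\lambda_j(P_{j-1}-P_{j+1}), \tag{4}$$
$$P_j'=\frac{\lambda_j}{d-1}\tilde P_{j-1},\qquad \int hP_j\,d\sigma=\frac1d\int h'\tilde P_{j-1}\,d\tilde\sigma . \tag{5}$$

The $a_j$ decay faster than exponentially, so $Kh$ is entire in $t$ for zonal $h$. By (5), $a_j=\frac\beta d\tilde a_{j-1}$, and therefore
$$(Kh)'=\tfrac\beta d\tilde K h' . \tag{6}$$
Iterating (6) and integrating out the angular variables gives, for $m\ge1$,
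$$(1-t^2)^{m/2}(Kh)^{(m)}(t)=\int k_m(t,r)(1-r^2)^{m/2}h^{(m)}(r)\,d\sigma(r), \tag{7}$$
where
$$k_m(t,r)=\beta^{-1}\Gamma(\alpha)e^{\beta tr}(2/z)^{\alpha-1}I_{m+\alpha-1}(z),\qquad z=\beta\sqrt{(1-t^2)(1-r^2)} .$$

By the Funk–Hecke formula, $k_m$ is also the kernel of $K$ on *sector $m$*. This sector consists of the functions $h(t)Y$, with $Y$ a harmonic of degree $m$ on $\mathbb S^{d-2}$. For $d=2$ the only nonzonal sector is $m=1$. Since Bessel functions $I_\nu$ decrease in $\nu\ge 0$, we have $k_1>k_2>\dots>0$ on $(-1,1)^2$.

**Lemma 6.** *Let $\rho=e^{U(t)}/Z$ be a cluster. Then $U^{(m)}>0$ on $[-1,1]$ for all $m\ge1$. On the nonzonal sectors $Q\ge0$, with equality only on infinitesimal rotations of $\rho$.*

*Proof.* By (6), $U'>0$. The operators $T_mh=\kappa\int k_m(\cdot,r)h(r)\rho(r)\,d\sigma(r)$ are compact and self-adjoint on $L^2(\rho\sigma)$. By (7), $T_1$ fixes the positive function $\sqrt{1-t^2}\,U'$. Hence $\|T_1\|=1$, this eigenvalue is simple, and $\|T_m\|<1$ for $m\ge2$. This proves the claim about $Q$.

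Let $m\ge2$ and suppose $U',\dots,U^{(m-1)}>0$. Then $\rho^{(m)}=\rho\,(U^{(m)}+B)$ with $B>0$. By (7),
$$(I-T_m)\big[(1-t^2)^{m/2}U^{(m)}\big]=T_m\big[(1-t^2)^{m/2}B\big]\ge0 .$$
The Neumann series gives $U^{(m)}\ge0$. Then $\rho^{(m)}>0$, and iterating (6) gives $U^{(m)}>0$. ∎

Let $\mathcal A$ be the convex set of real entire functions $U$ with $U'(-1)>0$ and $U^{(m)}(-1)\ge0$ for all $m\ge2$. It contains the potentials of all clusters. By (6), it is preserved by the map $\mathcal TU=\kappa K(e^U/Z)$.

Given $U$, write $\mathbb E$ for expectation under $\rho=e^U/Z$, and put
$$p_j=\mathbb EP_j,\qquad \Sigma_{jk}=\operatorname{Cov}(P_j,P_k),\qquad \gamma_j=\kappa a_jN_j .$$
Then $\mathcal TU=\sum_{j\ge0}\gamma_jp_jP_j$.

Let $\nu$ be the top eigenvalue of the trace-class matrix $\mathsf A=(\sqrt{\gamma_j\gamma_k}\,\Sigma_{jk})_{j,k\ge1}$. For zonal $h$ with $\mathbb Eh=0$ we have $Q(\rho h)=\mathbb Eh^2-\sum_j\gamma_j\operatorname{Cov}(h,P_j)^2$. By Lemma 6, **a cluster is stable if and only if $\nu\le1$, and it is nondegenerate if $\nu<1$.**

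The derivative $D\mathcal T$ is compact on $C^1[-1,1]$ and has the same nonzero eigenvalues as $\mathsf A$. So a cluster with $\nu<1$ lies on a locally unique curve of zonal stationary states, analytic in $\kappa$. These states are clusters, because $\min U'>0$ is an open condition.

## 4. Correlation inequalities

Part (i) of the next lemma is an analogue on spheres of Ginibre's inequality for the circle [G].

**Lemma 7.** *Let $U\in\mathcal A$. Then $1=p_0\ge p_1\ge p_2\ge\dots>0$, and for all $j\ge1$:*

- *(i) $\Sigma_{jk}>0$ for $k\ge1$;*
- *(ii) $D_{jk}:=\Sigma_{jk}-\frac{p_j}{p_1}\Sigma_{1k}\ge0$ for $k\ge2$;*
- *(iii) $\operatorname{Cov}(P_j,U)\ge\frac{p_j}{p_1}\operatorname{Cov}(P_1,U)$.*

*Proof.* Put $s=(1+t)/2$. All Taylor coefficients of $\rho$ in $s$ are positive. So $\mathbb E=\sum_{n\ge0}\pi_n\mathbb E_n$ with $\pi_n>0$, where $\mathbb E_n$ has density proportional to $s^n$. A beta integral gives $\mathbb E_nt=n/(n+d-1)$, and then (5) gives
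$$v_{nj}:=\mathbb E_nP_j=\prod_{i=0}^{j-1}\frac{(n-i)_+}{n+d-1+i}.$$
This is nonincreasing in $j$, which proves the claim about $p_j$. For $j\ge1$, both $v_{nj}$ and (for $n\ge1$) $v_{nj}/v_{n1}$ are nondecreasing in $n$.

Let $\mathsf J$ be the matrix of multiplication by $s$ in the orthonormal basis $\sqrt{N_j}P_j$. It is positive semidefinite and, by (3), tridiagonal with nonnegative entries. In a nonprincipal $2\times2$ minor of a tridiagonal matrix, the subtracted term vanishes. So all $2\times2$ minors of $\mathsf J$ are nonnegative. By Cauchy–Binet the same holds for $\mathsf J^n$. Taking columns $\{0,k\}$, and rows $\{0,j\}$ or $\{1,j\}$, gives
$$\mathbb E_n[P_jP_k]\ge v_{nj}v_{nk},\qquad v_{n1}\mathbb E_n[P_jP_k]\ge v_{nj}\mathbb E_n[P_1P_k]. \tag{8}$$

(i) By (8) and Chebyshev's inequality for nondecreasing, nonconstant sequences, $\mathbb E[P_jP_k]\ge\sum\pi_nv_{nj}v_{nk}>p_jp_k$.

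(ii) By (3), $\mathbb E_n[P_1P_k]$ is a fixed convex combination of $v_{n,k-1}$ and $v_{n,k+1}$. Since $k\ge2$, it vanishes at $n=0$, and its ratio to $v_{n1}$ is nondecreasing. Apply (8), then Chebyshev's inequality with the weights $\pi_nv_{n1}/p_1$:
$$\mathbb E[P_jP_k]\ge\sum_{n\ge1}\pi_nv_{n1}\,\frac{v_{nj}}{v_{n1}}\,\frac{\mathbb E_n[P_1P_k]}{v_{n1}}\ge\frac{p_j}{p_1}\mathbb E[P_1P_k].$$
Subtracting $p_jp_k$ from both sides gives (ii).

(iii) Let $\tilde{\mathbb E}$ be expectation under the probability measure proportional to $\rho'\tilde\sigma$. Since $(\rho U)'=\rho'(U+1)$, formula (5) gives
$$p_j=p_1\tilde{\mathbb E}\tilde P_{j-1},\qquad \mathbb E[UP_j]=p_1\tilde{\mathbb E}[(U+1)\tilde P_{j-1}].$$
So the difference of the two sides of (iii) equals $p_1\widetilde{\operatorname{Cov}}(U,\tilde P_{j-1})$. The Taylor coefficients of $\rho'$ in $s$ are positive, so the proof of (i) applies to $\tilde{\mathbb E}$. Because $\tilde v_{nk}\ge0$, the function $U$ is a constant plus a nonnegative combination of the $\tilde P_k$. Hence this covariance is nonnegative. ∎

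**Lemma 8.** *For every cluster there is a bounded sequence $(q_j)_{j\ge1}$ such that*
$$\nu q_j=\sum_{k\ge1}\Sigma_{jk}\gamma_kq_k,\qquad q_1=p_1,\qquad q_j\ge p_j\ \text{ for all } j.$$

*Proof.* By Lemma 7(i), $\mathsf A$ has a positive top eigenvector $z$. The sequence $q_j=\sum_k\Sigma_{jk}\sqrt{\gamma_k}z_k$ is positive, bounded, and solves the eigenvalue equation. Normalize it by $q_1=p_1$, and put $\delta_j=q_j-p_j$.

Subtract $p_j/p_1$ times the first equation from the $j$-th. Since $U=\sum\gamma_kp_kP_k$,
$$\nu\delta_j=\sum_{k\ge2}D_{jk}\gamma_k\delta_k+\Big[\operatorname{Cov}(P_j,U)-\frac{p_j}{p_1}\operatorname{Cov}(P_1,U)\Big].$$
By Lemma 7(ii) and (iii), the negative parts satisfy $\nu\delta_j^-\le\sum_{k\ge2}D_{jk}\gamma_k\delta_k^-$. Multiply by $\gamma_jq_j$ and sum over $j$. Because $D_{jk}<\Sigma_{jk}$, we have $\sum_j\gamma_jq_jD_{jk}<\nu q_k$ for every $k$. This forces $\delta^-=0$. ∎

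## 5. The regime $\beta\le\beta_*$

Put $b_j=\kappa a_j\binom{j+d-2}{d-1}$, so that $b_1=\kappa/\kappa^*$. By Turán's inequality $I_\mu^2\ge I_{\mu-1}I_{\mu+1}$, the ratio
$$\frac{b_{j+1}}{b_j}=\frac{j+d-1}{j}\cdot\frac{a_{j+1}}{a_j}$$
is strictly decreasing in $j$. So $(b_j)_{j\ge 1}$ is log-concave. If $\beta\le\beta_*$, then $b_1\ge b_2>b_3>\cdots$.

For any smooth $U$, integration by parts gives $(d-1)\mathbb Et=\mathbb E[(1-t^2)U']$. If $U=\text{const}+\sum_{j\ge1}\gamma_jr_jP_j$ with $(r_j)$ bounded, then (3) and (4) turn this into
$$p_1=\sum_{j\ge1}b_jr_j(p_{j-1}-p_{j+1}). \tag{9}$$
This is an identity of Kazdan–Warner type. For stationary states on the circle it is the first Fourier equation of [BBR].

For a cluster, $r_j=p_j$ and every term of (9) is nonnegative. Keeping only the first term shows that, for every $\beta$,
$$p_1\ge p_2\ge1-1/b_1 . \tag{10}$$

**Proposition 9.** *If $\beta\le\beta_*$, every cluster has $\kappa>\kappa^*$ and $\nu<1$.*

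*Proof.* Summation by parts in (9) gives
$$(b_1-1)p_1=S:=\sum_{j\ge1}(b_j-b_{j+1})p_jp_{j+1}>0 .$$
Hence $\kappa>\kappa^*$.

Take $q$ from Lemma 8 and set $q_0=0$. Apply (9) with $r_j=p_j+\varepsilon q_j/\nu$. At $\varepsilon=0$, the derivative of $\mathbb EP_j$ is $q_j$. Therefore
$$q_1=\sum_{j\ge1}b_j\big[\nu^{-1}q_j(p_{j-1}-p_{j+1})+p_j(q_{j-1}-q_{j+1})\big].$$
Suppose $\nu\ge1$. Replacing $\nu^{-1}$ by $1$ can only increase the right side. Summation by parts and Lemma 8 then give
$$S=(b_1-1)q_1\ge\sum_{j\ge1}(b_j-b_{j+1})(q_jp_{j+1}+p_jq_{j+1})\ge2S ,$$
a contradiction. ∎

## 6. Concentrated clusters

Put
$$M=\kappa e^\beta/\beta,\qquad L=\alpha\log\beta,\qquad y=\beta(1-t).$$
Then $\sum_{j\ge0}\gamma_jP_j=Me^{-y}$. For a cluster, with $U=\kappa K\rho>0$, define
$$\theta=\mathbb Ee^{-y}=U(1)/M .$$
We use the cap estimate $\sigma(y\le r)\asymp\min(1,r/\beta)^\alpha$.

**Lemma 10.** *Fix $\beta_0>0$. There are $\varepsilon,M_0>0$, depending on $d$ and $\beta_0$, with the following property. If $\beta\ge\beta_0$ and $M\ge\max(M_0,3L/2)$, then at most one cluster has $\theta\ge1-\varepsilon$, and such a cluster has $\nu<1$.*

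*Proof.* By (5), $0\le1-P_j\le\min\big(2,P_j'(1)(1-t)\big)$ and $P_j'(1)^2=P_j'(1)+\frac{d+1}{d-1}P_j''(1)$. Hence $\sum\gamma_jP_j'(1)^2\le M(\beta+3\beta^2)$, and
$$\sum_j\gamma_j(1-P_j)^2\le CM(1-e^{-y})^2 . \tag{11}$$
Next,
$$U(1)-U(t)=M(1-e^{-y})-\sum_j\gamma_j(1-p_j)(1-P_j),$$
and $\sum\gamma_j(1-p_j)^2\le M(1-\theta)$. Cauchy–Schwarz gives
$$(1-C\sqrt{1-\theta})\,M(1-e^{-y})\le U(1)-U(t)\le M(1-e^{-y}). \tag{12}$$

Choose $\varepsilon$ so that the first factor is at least $0.95$, and consider any potential $U$ satisfying (12) with the factor $0.95$. The upper bound gives $Ze^{-U(1)}\ge c(M\beta)^{-\alpha}$. Integrate (11) separately over $y\le3$ and $y>3$, and use $\beta^\alpha\le e^{2M/3}$:
$$\operatorname{tr}\mathsf A\le\sum_j\gamma_j\mathbb E(1-P_j)^2\le CM(M\beta)^\alpha\big(\beta^{-\alpha}M^{-\alpha-2}+e^{-0.9M}\big)\le \frac CM . \tag{13}$$
So $\nu\le1/2$ if $M_0$ is large.

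Suppose two such clusters have coefficients $p$ and $p'$. Then (13) holds along the segment joining their potentials. The vector $\big(\sqrt{\gamma_j}(p_j-p_j')\big)_j$ is fixed by the average of $\mathsf A$ over this segment, so it is zero. ∎

**Lemma 11.** *Consider a sequence of stable clusters with $\beta\to\infty$. Assume that they are all global minimizers, or that they all have $\kappa>\kappa^*$. Then $\theta\to1$ and $\liminf M/L\ge2$.*

*Proof.* Note that $\gamma_0=\kappa a_0=M\int e^{-y}d\sigma\asymp Me^{-L}$. The operator $h\mapsto\kappa K(\rho h)$ has eigenvalue $1$, coming from rotations. Also $\rho\le e^{U(1)}$. Therefore
$$1\le\gamma_0e^{U(1)}\le CMe^{U(1)-L}. \tag{14}$$
Since $U(1)\le M$, this gives $M\to\infty$. Testing $\nu\le1$ on the vector $(\sqrt{\gamma_j})$ gives
$$\operatorname{Var}(e^{-y})\le1/M . \tag{15}$$

Because $\rho$ is nonincreasing in $y$, the cap estimate gives $\mathbb P(y\le r/2)\ge c\,\mathbb P(y\le r)$ for all $r>0$. So $y$ cannot converge in probability to a point of $(0,\infty)$. By (15), the only possible limit points of $\theta$ are $0$ and $1$.

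Suppose that $\theta\to0$ along a subsequence. Integrating the last inequality against $e^{-r}dr$ gives $\mathbb Ee^{-2y}\ge c\theta$. Then (15) shows that $U(1)=M\theta$ is bounded. By (14) and $\gamma_0=\int U\le U(1)$, we get $M\asymp e^L$. We now reach a contradiction in each case.

*Global minimizers.* We have $F(\rho)\ge-U(1)/2\ge-C$. But the uniform density on the cap $\{y\le1\}$ has free energy at most $L+C-e^{-4}M/2$, which tends to $-\infty$.

*Clusters with $\kappa>\kappa^*$.* Fix a large $R$ and put $J=\lceil R\sqrt\beta\rceil$. The Bessel recurrence gives $a_j\le\big(1+(2j+d)/\beta\big)a_{j+1}$, so $b_j\ge je^{-(j^2+dj)/\beta}$. By log-concavity, $b_j\ge3/2$ for $2\le j\le J$ once $\beta$ is large. Since $b_1>1$, identity (9) yields
$$0=\sum_{j\ge1}(b_j-1)(p_{j-1}p_j-p_jp_{j+1})\ge\tfrac12p_1p_2-\tfrac32p_Jp_{J+1}.$$
Hence $p_J\ge p_1/3$, and
$$\rho(1)-1=\sum_{j\ge1}N_jp_j\ge cR^{d-1}e^Lp_1 .$$
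On the other hand, Jensen's inequality gives $\log\rho(1)\le U(1)-\int U\le Mp_1$. As $\rho(1)$ is bounded, $\rho(1)-1\le Ce^Lp_1$. The constants do not depend on $R$, so a large $R$ gives a contradiction.

Thus $\theta\to1$. If $\kappa>\kappa^*$, then $\gamma_0>1$ and $M\ge ce^L$. For a global minimizer, $F(\rho)\le F(1)<0$. The entropy inequality and the bound $e^{Lx}\le1+e^Lx$ on $[0,1]$ then give
$$\frac M2\ge\int\rho\log\rho\ge L\theta-\log\int e^{Le^{-y}}d\sigma\ge L\theta-C .\qquad∎$$

## 7. Proofs of Theorems 2 and 3

**Lemma 12.** *For $\kappa>\kappa^*$ there are extremal clusters $\underline p,\overline p$ such that every cluster satisfies $\underline p_j\le p_j\le\overline p_j$ for all $j$. Fix $\beta$, and let $I\subset(\kappa^*,\infty)$ be an unbounded interval on which both extremal clusters have $\nu<1$. Then the cluster is unique for each $\kappa\in I$.*

*Proof.* Write $U\preceq U_1$ if $U_1-U$ is a constant plus a nonnegative combination of the $P_j$. Applying Lemma 7(i) along segments shows that $\mathcal T$ preserves this order on $\mathcal A$.

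Put $U^+=\kappa f$ and $U^-=\epsilon\gamma_1t$, with $\epsilon>0$ small. Clearly $\mathcal TU^+\preceq U^+$. For $U^-$ we have $p_1=b_1\epsilon+o(\epsilon)$, so $U^-\preceq\mathcal TU^-$. By (10), every cluster lies between $U^-$ and $U^+$. The iterates $\mathcal T^nU^\pm$ therefore converge monotonically to the required clusters.

The extremal clusters are continuous on $I$. Indeed, by (10), any limit point of $\overline p(\kappa')$ as $\kappa'\to\kappa$ is a cluster, so it is at most $\overline p(\kappa)$. It is also at least $\overline p(\kappa)$, because $\overline p(\kappa')$ dominates the local analytic curve through $\overline p(\kappa)$. The argument for $\underline p$ is symmetric.

So the set $\{\kappa\in I:\underline p=\overline p\}$ is closed. It is open by local uniqueness. By (10),
$$1-\theta\le\beta(1-p_1)\le\beta\kappa^*/\kappa , \tag{16}$$
so by Lemma 10 this set contains all large $\kappa$. Hence it equals $I$. ∎

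**Proof of Theorem 2.** A stable state exists, namely a global minimizer. The last assertion of the theorem follows from Theorem 1 and Proposition 9. For $\kappa>\kappa^*$ the uniform state is unstable. By Theorem 1, it then suffices to show that there is at most one stable cluster, and that it has $\nu<1$.

Case (a) follows from Proposition 9 and Lemma 12. Case (b) follows from Lemmas 10 and 11. In case (c) we may assume $\beta\in[\beta_*,\beta_1]$, and then (16) and Lemma 10 apply.

In case (d), $P_j=\cos j\varphi$ and $\gamma_j=2b_j/j$. The hypothesis says $b_1^2\ge b_2$, so the sequence $(1,b_1,b_2,\dots)$ is log-concave. Log-concave sequences are here nonnegative and have no internal zeros. We use a theorem of Hansen [H]: *if $(1,x_1,x_2,\dots)$ is log-concave, then so is the sequence of Taylor coefficients of $h(z)=\exp\sum_{j\ge1}x_jz^j/j$.*

Let $U=\text{const}+\sum\gamma_jr_jP_j$ with $(1,r_1,r_2,\dots)$ log-concave, and take $x_j=b_jr_j$. Then $e^U$ is proportional to $|h(e^{i\varphi})|^2$, so
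$$p_j=\sum_kh_kh_{k+j}\Big/\sum_kh_k^2 .$$
Convolution preserves log-concavity, so $(1,p_1,p_2,\dots)$ is log-concave. The iterations in Lemma 12 start from $(1,1,1,\dots)$ and $(1,\epsilon,0,\dots)$. Hence both extremal clusters have log-concave coefficients, and in particular $p_{j+k}\le p_jp_k$. Some inequality is strict, because $\rho$ is entire and so $(p_j)$ is not geometric. Now
$$\mathbb E[\sin j\varphi\,\sin k\varphi]-\Sigma_{jk}=p_jp_k-p_{j+k}\ge0 .$$
The matrix $\big(\sqrt{\gamma_j\gamma_k}\,\mathbb E[\sin j\varphi\sin k\varphi]\big)$ has norm $\|T_1\|=1$. Testing it on the positive top eigenvector of $\mathsf A$ gives $\nu<1$. Lemma 12 completes the proof. ∎

**Proof of Theorem 3.** For $\beta\le\beta_*$, Theorem 2 gives $\kappa_c=\kappa^*$, uniqueness and $\nu<1$. For large $\beta$, Theorem 1 and Lemmas 10 and 11 show that for every $\kappa$ there is at most one nonuniform minimizer up to rotation, and that it has $\nu<1$. We choose $\beta_1$ large enough for this.

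In both cases, compactness and uniqueness make the minimizer continuous in $\kappa>\kappa_c$. It therefore coincides locally with the analytic curve of Section 3. For large $\beta$, a limit point as $\kappa\downarrow\kappa_c$ is a minimizer with $\theta$ close to $1$, hence nonuniform.

To prove (2), apply (13) to this minimizer at $\kappa_c$:
$$\tfrac12\mathbb EU-U(1)=-\tfrac M2+\tfrac12\sum_j\gamma_j(1-p_j)^2=-\tfrac M2+o(1).$$
By (12), $\theta\to1$ and Laplace's method, $Ze^{-U(1)}\sim(2\pi/M\beta)^\alpha/|\mathbb S|$. As in (13), the region $y>3$ is negligible. At $\kappa_c$, the value $F(\rho)=\frac12\mathbb EU-\log Z$ equals $F(1)=-\gamma_0/2$. Hence
$$M\big(1-O(e^{-L})\big)=(d-1)\log\frac{M\beta}{2\pi}+2\log|\mathbb S|+o(1).$$
This gives $M\sim(d-1)\log\beta$, and substituting back gives (2). ∎

## 8. Proof of Theorem 4

The drift in (1) is bounded in every $C^k$, uniformly over probability densities. Standard parabolic theory therefore gives a global semiflow on $X$ with a $C^1$ time-one map $\Phi$. For $\tau\ge1$, solutions are bounded in every $C^k$ and bounded below by a positive constant.

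*Convergence.* We follow Simon [S]. Let $G(\rho)$ be $\log\rho-\kappa K\rho$ minus its mean, and let $\rho_*$ be stationary. On functions of mean zero, $DG(\rho_*)$ is symmetric, and it is an invertible operator plus a compact one, both in $C(\mathbb S)$ and in $L^2$. Let $\Pi$ be the orthogonal projection onto its kernel. Then $\mathcal N(\rho)=G(\rho)+\Pi(\rho-\rho_*)$ is a local analytic diffeomorphism in the uniform norm, and is bi-Lipschitz there for the $L^2$ norm.

With $\hat\rho=\mathcal N^{-1}(\Pi(\rho-\rho_*))$, it follows that
$$\|\rho-\hat\rho\|_2+\|G(\hat\rho)\|_2\le C\|G(\rho)\|_2,\qquad |F(\rho)-F(\hat\rho)|\le C\|G(\rho)\|_2^2 .$$
Apply Łojasiewicz's inequality to $F\circ\mathcal N^{-1}$ on the finite-dimensional kernel. For some $\eta\in(0,\frac12]$ and all $\rho$ near $\rho_*$,
$$|F(\rho)-F(\rho_*)|^{1-\eta}\le C\|G(\rho)\|_2 . \tag{17}$$
If $\rho_*$ is nondegenerate, then $\hat\rho$ is a rotation of $\rho_*$, so we may take $\eta=\frac12$.

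Along a solution, for $\tau\ge1$,
$$-\dot F=\int\rho|\nabla G|^2\ge c\|G\|_2\big(\|G\|_2+\|\partial_\tau\rho\|_{H^{-1}}\big).$$
So every limit point $\rho_*$ is stationary. Near $\rho_*$, inequality (17) gives
$$-\frac{d}{d\tau}\big(F-F(\rho_*)\big)^\eta\ge c\|\partial_\tau\rho\|_{H^{-1}}.$$
The $H^{-1}$ and $C^k$ topologies agree on the closure of the orbit. Hence the orbit eventually stays near $\rho_*$, has finite length in $H^{-1}$, and converges smoothly. If $\eta=\frac12$, the rate is exponential.

*Generic limits.* Let $\rho_*$ be unstable. The linearization $\phi\mapsto\nabla\cdot\big(\rho_*\nabla(\phi/\rho_*-\kappa K\phi)\big)$ is self-adjoint in the weighted $H^{-1}$ inner product, with quadratic form $-Q$. So the compact operator $D\Phi(\rho_*)$ has an eigenvalue greater than $1$.

Split $\phi=\phi^u+\phi^{cs}$ into its unstable and centre-stable parts. In an adapted norm, there is a small ball $B$ around $\rho_*$ on whose closure $\Phi$ preserves and expands differences lying in the cone $\|\phi^u\|>\|\phi^{cs}\|$. Let $\Gamma$ be the closed set of points whose forward iterates stay in $\overline B$. No two points of $\Gamma$ have a difference in this cone.

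If $\Phi^{-n}(\Gamma)$ had an interior point, the range of $D\Phi^n$ at that point would miss this open cone. But the range is dense among functions of mean zero. Indeed, an annihilating functional yields a solution of the adjoint equation
$$-\partial_\tau\psi=\Delta\psi+\kappa\nabla K\rho\cdot\nabla\psi-\kappa K\nabla\cdot(\rho\nabla\psi)$$
that is constant at time $0$. Constants solve this equation, and $\|\partial_\tau\psi+\Delta\psi\|_2\le C\|\psi\|_{H^1}$. By backward uniqueness for this differential inequality [LM], $\psi$ is constant at all times.

So each $\Phi^{-n}(\Gamma)$ is closed and nowhere dense. Countably many balls $B$ cover the unstable states. Hence the initial data converging to unstable states form a meagre set.

Finally, (17) and compactness show that $F$ takes finitely many values on stationary states. So the set of initial data converging to global minimizers is open. In the cases of Theorem 2, every stable state is a global minimizer, so this set is also dense. ∎

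## 9. Proof of Theorem 5

Put $u=\log\rho$, $p_j=\hat\rho(j)$ and $b_j=\kappa j\widehat W(j)\le1$. Then $j\hat u(j)=b_jp_j$ for $j\ge1$.

Let $\mathcal P_r$ be convolution with the Poisson kernel. This kernel is positive, and $(\rho(x)-\rho(y))(u(x)-u(y))\ge(\inf\rho)(u(x)-u(y))^2$. Hence
$$(\inf\rho)\,\langle u,(1-\mathcal P_r)u\rangle\le\langle u,(1-\mathcal P_r)\rho\rangle=2\sum_{j\ge1}\frac{1-r^j}{j}b_j|p_j|^2\le2(1-r)\|\rho\|_2^2 .$$
Dividing by $1-r$ and letting $r\uparrow1$ shows that $u\in H^{1/2}$.

Define
$$h(z)=\exp\Big(\tfrac12\hat u(0)+\sum_{j\ge1}\hat u(j)z^j\Big)=\sum_{k\ge0}h_kz^k .$$
Then $|h|^2=\rho$ on the unit circle, so $\sum|h_k|^2=1$ and $p_j=\sum_kh_{k+j}\overline{h_k}$. Also $zh'=h\sum_{j\ge1}b_jp_jz^j$.

Multiply the last identity by $\bar h$, integrate over $|z|=r$, and let $r\uparrow1$. The functions $|h(r\,\cdot)|^2=e^{\mathcal P_ru}$ converge to $\rho$ weakly in $H^{1/2}$, and the series converges strongly in $H^{-1/2}$. We obtain
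$$\sum_kk|h_k|^2=\sum_{j\ge1}b_j|p_j|^2 .$$

By Cauchy–Schwarz, $|p_j|^2\le\sum_{k\ge j}|h_k|^2$. This Hardy space estimate is familiar from work on the Calogero–Sutherland equation [Ba]. Summing over $j$ gives
$$\sum_{j\ge1}|p_j|^2\le\sum_kk|h_k|^2=\sum_{j\ge1}b_j|p_j|^2\le\sum_{j\ge1}|p_j|^2 .$$
So equality holds throughout. Equality in Cauchy–Schwarz at $j=1$ gives $h_{k+1}=\zeta h_k$ for some $\zeta$, and hence $p_j=\zeta^j$. If $\zeta\ne0$, equality on the right forces $b_j=1$ for every $j$, which is excluded. Thus $\zeta=0$ and $\rho\equiv1$. ∎
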